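\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Vacuum Stability and the Tera Scale Remnants of\\ $N=2$ Supersymmetry at Planck Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the gauge couplings cannot be unified at the Planck scale if all new colored particles are Tera scale hypermultiplets with $N=2$ boundary conditions: for every choice of representations, the vacuum decays in less than a second. We then construct a model with Dirac gauginos and one colored hypermultiplet, whose gauge couplings unify at two loops and whose colored scalar potential is positive throughout the desert for a bounded Higgs portal. The method also constrains unified models with arbitrary scalar potentials.
\end{abstract}

\section{Introduction}

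Three observations bear on the physics between the Tera scale and the reduced Planck scale $M=2.4\times10^{18}$ GeV.

The first is that the gauge couplings of the standard model (SM) approach each other at high energies. Kawamura proposed that they meet at $M$ with the help of Tera scale hypermultiplets left over from $N=2$ supersymmetry (SUSY) \cite{K}. Among particles with the quantum numbers of SM fermions he found one solution, whose colored part consists of one quark doublet hypermultiplet and two down-type ones. Many other spectra are now known to unify, at the Planck scale \cite{Haba} and below it \cite{GRS,KK,OKK}. The survey \cite{OKK} lists 145 models with new scalars.

The second is that no superpartner has been seen. SUSY may therefore be broken at a very high scale, where it fixes the quartic couplings of the surviving scalars. This is the source of predictive power in \cite{K}.

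The third is that our vacuum has lasted for $10^{10}$ years. Gauge boson loops can destabilize a flat direction \cite{CW}, and the consequences for high scale SUSY have been studied with one and two Higgs doublets \cite{HKW,BBBVW}. For a single new scalar multiplet, stability and Landau poles were analyzed in \cite{HKT,Heik}. The quartic couplings of the new colored scalars were not evolved in \cite{K}, and they are not among the selection criteria of \cite{OKK}.

In this letter, we combine the three observations. We remove the restriction on representations made in \cite{K} and prove that \emph{no} spectrum of colored hypermultiplets is viable by itself. We identify the missing particles, namely both gauginos of the $N=2$ vector multiplet, and give a model that contains them. We also show that 17 of the models of \cite{OKK} admit no stable and perturbative potential. Our tools are differential inequalities, so the many quartic couplings need not be solved for. Quartic couplings are treated at one loop and tunneling semiclassically.

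Section 2 determines what unification requires of the spectrum. Section 3 proves the instability. The model is constructed in section 4, and section 5 contains conclusions.

\section{Hypermultiplets at Tera scale}

We make three assumptions.

The first concerns the unified group. The SM is embedded in it through $SU(5)$, so $g_1=\sqrt{5/3}\,g'$. A multiplet with isospin $j$ and color triality $\vartheta$ then has $Y+j+\vartheta/3\in\mathbb Z$.

The second concerns the spectrum. All new charged particles have masses $m_a$ between 1 and 10 TeV, with a desert up to $M$. The colored ones form hypermultiplets, each made of a Dirac fermion and two complex scalars, in any representations. The colorless scalars and fermions are arbitrary.

The third is weak coupling and approximate unification,
\begin{equation}
\alpha_i^{-1}(M)\ge10,\qquad |\alpha_i^{-1}(M)-\alpha_j^{-1}(M)|\le 5/2 .
\label{unif}
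\end{equation}
The tolerance leaves room for threshold and two-loop effects.

We take $\alpha_i^{-1}(M_Z)=(59.01,\,29.57,\,8.446)$ as in \cite{K}. The SM coefficients are $(41/10,-19/6,-7)$, and one-loop running gives
\begin{equation}
\alpha_i^{-1}(M)=(34.34,\,48.63,\,50.57)_i-\sum_a\Delta b_i^a L_a,\qquad
5.27\le L_a\equiv\frac1{2\pi}\ln\frac M{m_a}\le5.64 .
\label{run}
\end{equation}
Hence the total contributions obey $\Delta b_1<4.7$, $\Delta b_2<7.4$ and $\Delta b_3<7.8$.

A hypermultiplet contributes $\Delta b_i=2T_i$, where $T_i$ is its total Dynkin index. The bounds on $\Delta b_3$ and $\Delta b_2$ leave only $({\bf3},{\bf1})$, $({\bf3},{\bf2})$, $({\bf6},{\bf1})$ and $({\bf8},{\bf1})$. The bound on $\Delta b_1$ then leaves six types:
\begin{center}
\begin{tabular}{cccc}
\hline
type & representation & $(\Delta b_1,\Delta b_2,\Delta b_3)$ & $\Delta b_3-\Delta b_1$\\
\hline
$Q$ & $({\bf3},{\bf2},1/6)$ & $(1/5,3,2)$ & $9/5$\\
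$U$ & $({\bf3},{\bf1},2/3)$ & $(8/5,0,1)$ & $-3/5$\\
$D$ & $({\bf3},{\bf1},-1/3)$ & $(2/5,0,1)$ & $3/5$\\
$S$ & $({\bf6},{\bf1},1/3)$ & $(4/5,0,5)$ & $21/5$\\
$S'$ & $({\bf6},{\bf1},-2/3)$ & $(16/5,0,5)$ & $9/5$\\
$O$ & $({\bf8},{\bf1},0)$ & $(0,0,6)$ & $6$\\
\hline
\end{tabular}
\end{center}

From (\ref{unif}) and (\ref{run}) we need $\sum_a(\Delta b_3^a-\Delta b_1^a)L_a\ge13.73$. Colorless particles and $U$ never increase this sum. One $Q$ with one $D$, or four $D$s, give at most $(12/5)\times5.64<13.73$. Since $\Delta b_3$ is an integer, we obtain the following.

\medskip\noindent
{\it Result 1. The spectrum contains two $Q$s, two $D$s, a sextet or an octet. Moreover $-3\le b_3\le0$ in the desert.}
\medskip

The solution $Q+2D$ of \cite{K} belongs to this class. We note that it is not unique even there. In the notation of \cite{K}, the stated conditions are also met when $(n_D,n_L)=(12,4)$ is replaced by $(18,10)$ or $(24,16)$.

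Two bounds will be needed between 10 TeV and $M$:
\begin{equation}
g_3^2\ge\hat g^2,\quad \frac{4\pi}{\hat g^2(\mu)}\equiv14+\frac3{2\pi}\ln\frac{\mu}{10\,\mbox{TeV}},
\qquad\qquad g_1^2,\ g_2^2\le\frac54\,g_3^2 .
\label{gb}
\end{equation}
The first follows from $b_3\ge-3$ and $\alpha_3^{-1}(10\,\mbox{TeV})<14$. The second holds at $M$ by (\ref{unif}), and at 10 TeV because $\alpha_{1,2}^{-1}>29$ there. It holds in between because the $\alpha_i^{-1}$ are linear in $\ln\mu$.

\section{Vacuum at Tera scale and beyond}

Let $\phi_{kI}$ $(I=1,2)$ be the scalars of the $k$-th hypermultiplet, which form a doublet of $SU(2)_R$. The sum of the $N=2$ $D$- and $F$-terms is
\begin{equation}
V_{N=2}=\frac12\sum_Ag_A^2\sum_{a=1}^3\Big(\sum_{k,I,J}\sigma^a_{IJ}\,\phi_{kI}^\dagger T^A\phi_{kJ}\Big)^2 ,
\label{VN2}
\end{equation}
where $A$ runs over the SM generators. As in \cite{K}, the gauginos are heavy, so the colored scalars have no Yukawa couplings. For the quartic potential $V$, we only assume that
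\begin{equation}
V\big|_{\mu=M}\le V_{N=2}+\frac{g_3^2}{25}|\phi|^4
\label{bc}
\end{equation}
when the colorless scalars vanish. Here $|\phi|^2$ is the sum of all squared moduli. The last term allows for threshold corrections, whose natural size is $g_3^4/16\pi^2$. All couplings involving colorless scalars are left free.

Let $\lambda_{\min}(\mu)$ be the minimum of $V$ on $|\phi|=1$. Our main result is the following.

\medskip\noindent
{\it Result 2. Under the assumptions of section 2 and (\ref{bc}), $\lambda_{\min}$ reaches $-0.1$ at a scale above $10^7$ GeV. The vacuum then decays in less than a second.}
\medskip

To prove it, we set $t=(1/16\pi^2)\ln(\mu/M)$ and use the general one-loop equation \cite{CW,MV}
\begin{equation}
\frac{dV}{dt}=\frac12\tr(V'')^2+\frac32\tr M_V^4-\tr(M_F^\dagger M_F)^2+(\gamma\chi)\cdot\frac{\partial V}{\partial\chi}.
\label{RGE}
\end{equation}
Here $\chi$ are the canonical real fields, with $\chi^2=2|\phi|^2$, and $V''$ is the Hessian in $\chi$. The gauge boson mass matrix is $(M_V^2)_{AB}=g_Ag_B\,\phi^\dagger\{T^A,T^B\}\phi$, and $M_F$ is the field-dependent mass matrix of Weyl fermions. Finally $\gamma=\gamma_{\rm Yukawa}-3\sum_ig_i^2C_i$, with quadratic Casimirs $C_i$ and $C_1=3Y^2/5$.

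Fix a unit vector $\phi$ in hypermultiplets of one type, and put $\lambda=V(\phi)$. The Yukawa terms vanish at $\phi$. The first two traces in (\ref{RGE}) are sums of squares, so we may discard the first and keep only the color block of the second. This gives
\begin{equation}
\frac{d\lambda}{dt}\ge c\,g_3^4-12\sum_ig_i^2C_i\,\lambda,\qquad
c\,g_3^4\equiv\frac32\sum_{A,B\in SU(3)}(M_V^2)_{AB}^2 .
\label{ineq}
\end{equation}
No other quartic coupling appears in (\ref{ineq}).

We choose $\phi$ according to the cases of Result 1. Components not listed are zero.

\begin{itemize}
\item[(a)] Two $Q$s or two $D$s. Take $\phi_{11}=\phi_{22}=e/\sqrt2$, where $e$ is a unit vector with definite color and isospin. The matrix $\sum_k\phi_{kI}^\dagger T^A\phi_{kJ}$ is proportional to $\delta_{IJ}$, so $V_{N=2}=0$. The color block has the eigenvalue $g_3^2/2$ four times and $2g_3^2/3$ once. Hence $c=13/6$.
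\item[(b)] An octet. Take $\phi_{11}$ real and along $T^8$, so that $V_{N=2}=0$. There are four equal nonzero eigenvalues with sum $2C_3g_3^2=6g_3^2$. Hence $c=27/2$.
\item[(c)] A sextet. Take $\phi_{11}$ proportional to the unit symmetric matrix, which preserves $SO(3)$. Only hypercharge contributes to (\ref{VN2}), and $V_{N=2}=g'^2Y^2/2\le g_3^2/6$ by (\ref{gb}). There are five equal nonzero eigenvalues with sum $20g_3^2/3$. Hence $c=40/3$.
\end{itemize}
The remaining generators of $SU(5)$ change $Y$. They would add nothing to (\ref{VN2}) in these directions.

First, we show that $\lambda$ becomes negative. Define $r=\lambda/g_3^2$ and $s=\int_t^0g_3^2\,dt'$, which grows toward low energies. Since $dg_3^2/dt=2b_3g_3^4$, (\ref{ineq}) becomes
\begin{equation}
\frac{dr}{ds}\le-c+\kappa\,r,\qquad
\kappa=12C_3+2b_3+12\,\frac{g_2^2C_2+g_1^2C_1}{g_3^2}.
\label{rs}
\end{equation}
By (\ref{gb}), (\ref{bc}) and $b_3\le0$, we have $\kappa\le\kappa_0$ and $r(0)\le r_0$, with the values below. Integrating (\ref{rs}) while $r\ge0$, we find $r\le0$ no later than $s_0=\kappa_0^{-1}\ln[c/(c-\kappa_0r_0)]$.
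\begin{center}
\begin{tabular}{cccccc}
\hline
case & $C_3$ & $c$ & $\kappa_0$ & $r_0$ & $s_0$\\
\hline
(a) & $4/3$ & $13/6$ & $27.5$ & $1/25$ & $0.026$\\
(b) & $3$ & $27/2$ & $36$ & $1/25$ & $0.003$\\
(c) & $10/3$ & $40/3$ & $44$ & $1/6+1/25$ & $0.026$\\
\hline
\end{tabular}
\end{center}
Afterward $r$ stays negative, because $dr/ds\le-c$ at $r=0$. On the other hand, (\ref{gb}) gives
\[
s(10^{14}\,\mbox{GeV})\ge\frac16\ln\frac{29.81}{24.99}>0.029 .
\]
Therefore $\lambda\le0$ for all $\mu\le\mu_0=10^{14}$ GeV.

Next, we show that $|\lambda|$ becomes large. For $\lambda\le0$, (\ref{ineq}) implies in all three cases that
\[
\frac{d\lambda}{dt}\ge\frac{13}6\,\hat g^4-16\,\hat g^2\lambda .
\]
This linear inequality integrates to
\begin{equation}
\lambda(\mu)\le-\frac{13}{60}\,\hat g^2(\mu)\left[\left(\frac{\hat g^2(\mu)}{\hat g^2(\mu_0)}\right)^{5/3}-1\right].
\label{sol}
\end{equation}
At $\mu=10^7$ GeV we have $\hat g^2=0.726$ and $\hat g^2(\mu)/\hat g^2(\mu_0)=1.445$. Thus $\lambda<-0.13$.

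The flow cannot end in a pole before $\lambda_{\min}$ reaches $-0.1$. Indeed, discarding the two positive traces in (\ref{RGE}) bounds $V$ from above in every direction as $\mu$ decreases. So there is a scale $\mu_*>10^7$ GeV at which $\lambda_{\min}=-0.1$.

Finally, we estimate the lifetime. The masses are negligible at $\mu_*$. Along the minimizing direction the gradient of $V$ is radial, and a field with fixed real direction carries no gauge current. The single-field bounce therefore solves the full field equations. Its action and the decay rate per volume are \cite{LW,IRS}
\begin{equation}
S=\frac{8\pi^2}{3|\lambda_{\min}|}\simeq263,\qquad \Gamma\sim\mu_*^4e^{-S}.
\end{equation}
The decay time is $\Gamma^{-1/4}\lesssim3\times10^{-3}$ s. To reach the age of the universe, the rate would have to be smaller by a factor of about $10^{80}$. This completes the proof.

For the spectrum of \cite{K} with exact boundary conditions, we may put $\mu_0=M$ in (\ref{sol}). Then $\lambda<-0.11$ already at $10^{10}$ GeV. The extra $U(1)_{\rm C}$ of \cite{K} does not help if the two $D$s are complete and equally charged, since direction (a) remains flat.

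We now examine what happens when the assumptions are changed.

\medskip\noindent
(1) Without unification.
Suppose only that two identical triplet hypermultiplets without Yukawa couplings obey $V=V_{N=2}$ at $M$. Whatever the other matter fields are, $g_3$ is at least its SM value $\bar g$. The same argument gives
\[
\lambda(\mu)\le-\frac{13}{12}\,\bar g^2(\mu)\left[\left(\frac{\bar g^2(\mu)}{\bar g^2(M)}\right)^{1/7}-1\right].
\]
This is below $-0.083$ at $10^7$ GeV, which corresponds to a decay time of order $10^3$ s. Such a pair is therefore excluded up to masses of about $10^6$ GeV.

\medskip\noindent
(2) Without the boundary condition.
Consider $N$ real scalars that form copies of one multiplet and have no Yukawa couplings. Let $V$ be an arbitrary gauge invariant quartic potential, and let $\ell$ be its average over the unit sphere of these fields. Trace inequalities of the following kind have been used for pure scalar theories in \cite{RS}.

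The $O(N)$ average of $V$ is $\ell|\phi|^4$, for which $\frac12\tr(V'')^2=2(N+8)\ell^2$ on the sphere. Since $\tr(V'')^2$ is convex in $V$, this is a lower bound on the average of the first term in (\ref{RGE}).

For the second term, write the color block as $(M_V^2)_{AB}=g_3^2\chi^TS_{AB}\chi$ with real symmetric $S_{AB}$. Then
\[
\tr S_{AB}=\frac{NC_3}8\delta_{AB},\quad
\sum_{A,B}\tr S_{AB}^2=NC_3\Big(C_3-\frac34\Big),\quad
\langle(\chi^TS\chi)^2\rangle=4\,\frac{(\tr S)^2+2\tr S^2}{N(N+2)} .
\]
With $\rho=\ell/g_3^2$, $d\tau=g_3^2dt$ and $\kappa$ as in (\ref{rs}), we obtain
\begin{equation}
\frac{d\rho}{d\tau}\ge a\rho^2-\kappa\rho+\bar c,\qquad a=2(N+8),\qquad
\bar c=\frac{6}{N+2}\left[\frac{NC_3^2}8+2C_3\Big(C_3-\frac34\Big)\right].
\end{equation}
Suppose that $\kappa\le\kappa_0$ and $\omega^2\equiv4a\bar c-\kappa_0^2>0$. Integration from $\rho=0$ to $\infty$ gives the following.

\medskip\noindent
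{\it Result 3. If $V\ge0$ at some scale, the quartic couplings have a Landau pole above that scale within}
\begin{equation}
\Delta\tau\le\frac2\omega\Big(\frac\pi2+\arctan\frac{\kappa_0}\omega\Big).
\label{pole}
\end{equation}

As an application, take four identical complex scalars $({\bf6},{\bf1},Y)$ with $|Y|\le2/3$. Let all new particles be lighter than 10 TeV, and let $g_1^2\le5g_3^2/4$ up to $10^{15}$ GeV. Then $N=48$, $4a\bar c=4510$ and $b_3\ge-11/3$. Finiteness of $g_3$ requires $b_3<3.5$.
\begin{itemize}
\item If $b_3\le0$, then $\kappa_0=44$ and (\ref{pole}) gives $\Delta\tau<0.091$. The range from 10 TeV to $10^{15}$ GeV has length at least $(3/22)\ln(28.78/14)>0.098$.
\item If $b_3>0$, then $\kappa_0=51$ and $\Delta\tau<0.112$. The range has length at least $0.14$.
\end{itemize}
Every potential that is bounded below at 10 TeV thus has a pole below $10^{15}$ GeV. This applies to all 17 models in the scenarios FS1, FS5, SS1 and SS4 of \cite{OKK}, each of which has at least four identical sextets.

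\medskip\noindent
(3) With light gauginos.
Let $n_g$ of the two gauginos and $n_\sigma$ of the two real adjoint scalars stay light, for each gauge factor, with exact $N=2$ couplings at $M$. On a flat direction of (\ref{VN2}), each eigenvalue of $M_V^2$ belongs to a massive $N=2$ vector multiplet. It contains one vector, three real hypermultiplet scalars, the two adjoint scalars and two Dirac fermions, one for each gaugino. Keeping the light members in (\ref{RGE}), we find
\begin{equation}
\frac{dV}{dt}\Big|_{\mu=M}=\Big(3+\frac{n_\sigma}2-2n_g\Big)\tr M_V^4 .
\label{gaugino}
\end{equation}
For $n_g\le1$ the potential turns negative immediately below $M$. For $n_g=2$ and $n_\sigma=0$ the flat direction is lifted upward. Absolute stability therefore calls for Dirac gauginos.

\section{Theory with Dirac gauginos}

Equation (\ref{gaugino}) holds only at $M$. We now give a model in which the colored scalars are controlled over the whole desert. Dirac gauginos were used for unification near the Planck scale in \cite{ABDQT}, with intermediate scale masses and with all colored scalars heavy. Here a complete colored hypermultiplet stays at the Tera scale.

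The new particles, with a common mass $m=3$ TeV, are
\begin{equation}
\mbox{Dirac gluino}+\mbox{Dirac wino}+D+3\,({\bf1},{\bf2},-1/2)_{\rm Dirac}+({\bf1},{\bf1},1)_{\rm Dirac}.
\label{model}
\end{equation}
They give $b_i=(13/2,\,3/2,\,-2)$. Let $\phi_I$, $\psi$ and $\tilde\psi$ be the members of $D$, and let $\tilde g_I$ be the two gluinos. The only new Yukawa coupling is
\begin{equation}
\mathcal L=-\sqrt2\,y\left(\phi_I^\dagger T^A\psi\,\tilde g_I^A+\epsilon_{IJ}\,\tilde\psi\,T^A\phi_I\,\tilde g_J^A\right)+\mbox{h.c.},\qquad y(M)=g_3(M).
\end{equation}

The Yukawa anomalous dimensions of $\phi$, $\psi$ and $\tilde g$ are $16y^2/3$, $8y^2/3$ and $y^2$. The vertex correction is $-4(C_3-3/2)y^2=2y^2/3$. Adding the gauge terms \cite{MV}, we have
\begin{equation}
\frac{dy}{dt}=y\Big[\frac{29}3y^2-(13+3\varepsilon)g_3^2\Big],\qquad\varepsilon\equiv\frac{g_1^2}{15g_3^2}.
\end{equation}
As a check, a light adjoint scalar with $N=2$ couplings would add $(4/3+3-6)y^2$ to the bracket. At $y=g_3$ and $\varepsilon=0$ this gives $-5g_3^2$, the correct $N=2$ value.

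The one-loop couplings below satisfy $\varepsilon\le0.08$. The ratio $z=y^2/g_3^2$ obeys $dz/ds=2z(11+3\varepsilon-29z/3)$. The right side is positive at $z=1$ and negative at $z=7/6$, so
\begin{equation}
1\le z\le7/6 .
\label{z}
\end{equation}

We first examine unification. SM running from the values at the top mass in \cite{Butt} gives $\alpha_i^{-1}(m)\simeq(56.8,\,31.3,\,12.5)$. At one loop this leads to $\alpha_i^{-1}(M)\simeq(21.3,\,23.1,\,23.4)$. To first order in the two-loop terms, we must subtract
\[
\frac1{8\pi^2}\Big(\sum_jb_{ij}J_j-d_i\,\bar z\,J_3\Big),\qquad
J_j=\int_m^M\alpha_j\,d\ln\mu\simeq(0.95,\,1.27,\,1.97),
\]
where $\bar z$ is an average of $z$. The top Yukawa coupling changes the result by less than $0.05$.

A Dirac fermion adds $T_i(4C_j+\frac{20}3C_i^{\rm adj}\delta_{ij})$ to the SM value of $b_{ij}$, and a hypermultiplet adds $T_i(12C_j+8C_i^{\rm adj}\delta_{ij})$. Also $d_iy^2=(2/\dim G_i)\sum C_i\gamma_{\rm Yukawa}$, summed over the new Weyl components \cite{MV}. Hence
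\[
b_{ij}=\begin{pmatrix}153/25&27/5&12\\ 9/5&73&12\\ 3/2&9/2&90\end{pmatrix},\qquad
d_i=\Big(\frac{32}{15},\,0,\,\frac{52}3\Big).
\]
The subtractions are about $(0.4,\,1.5,\,1.9)$, and
\begin{equation}
\alpha_i^{-1}(M)\simeq(20.9,\,21.6,\,21.5).
\label{twoloop}
\end{equation}
The three couplings lie within $2\%$ of their mean, with no mass splittings.

We next examine the potential. We treat the Higgs doublet $H$, like the quarks and leptons, as lying outside the $N=2$ sector. The general $SU(2)_R$ invariant form is
\[
V=y^2\left(uI_0+vI_1+p|H|^2|\phi|^2\right)+\lambda_H|H|^4,\qquad
I_0=|\phi|^4,\quad I_1=\sum_{I,J}|\phi_I^\dagger\phi_J|^2\le I_0 .
\]
At $M$, (\ref{VN2}) gives $u=7/12-\varepsilon/2$ and $v=-5/12+\varepsilon$.

\medskip\noindent
{\it Result 4. If $|p|\le1/2$ in the desert, then $V|_{H=0}\ge\frac1{10}\,y^2|\phi|^4$ at every scale between $m$ and $M$.}
\medskip

At $H=0$, the three traces in (\ref{RGE}) are
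\begin{align*}
\tfrac12\tr(V'')^2&=y^4\left[(40u^2+40uv+12v^2+2p^2)I_0+(24uv+20v^2)I_1\right],\\
\tfrac32\tr M_V^4&=g_3^4\left[(\tfrac{11}{12}-2\varepsilon+6\varepsilon^2)I_0+(\tfrac54+6\varepsilon)I_1\right],\\
\tr(M_F^\dagger M_F)^2&=y^4\left[\tfrac{148}9I_0-\tfrac{20}3I_1\right].
\end{align*}
The last line follows from the squared Dirac mass matrix on $(\psi,\tilde\psi)$. Up to conjugation and signs, its diagonal blocks are $y^2(|\phi|^2-\frac13\sum_I\phi_I\phi_I^\dagger)$ and its off-diagonal blocks are $\frac43y^2(\phi_1\phi_2^T-\phi_2\phi_1^T)$. The trace of its square is $y^4[2(\frac73I_0+\frac19I_1)+\frac{32}9(I_0-I_1)]$, and each Dirac fermion counts twice.

Put $w=u+v$, $x=1/z$ and $k=2+10x-6\varepsilon x$, and let a dot denote $y^{-2}d/dt$. Then
\begin{align*}
\dot w&=32w^2+8u^2+kw+(\tfrac{13}6+4\varepsilon+6\varepsilon^2)x^2-\tfrac{88}9+2p^2,\\
\dot u&=12u^2+16uw+12w^2+ku+(\tfrac{11}{12}-2\varepsilon+6\varepsilon^2)x^2-\tfrac{148}9+2p^2,\\
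\dot v&=24uv+20v^2+kv+(\tfrac54+6\varepsilon)x^2+\tfrac{20}3 .
\end{align*}
By (\ref{z}), $6/7\le x\le1$ and $10.16\le k\le12$.

Consider the triangle $v\le0$, $u\le4/5$, $w\ge1/10$. The boundary value lies in its interior. On the three sides we have
\begin{align*}
v=0:&\quad \dot v>0,\\
u=\tfrac45:&\quad \dot u\ge7.68+1.28+0.12+8.12+0.55-16.45>0,\\
w=\tfrac1{10}:&\quad \dot w\le0.32+5.12+1.20+2.53-9.77+0.50<0 .
\end{align*}
As $\mu$ decreases, the flow points inward on every side, so it never leaves the triangle. Since $v\le0$ and $I_1\le I_0$, we get $uI_0+vI_1\ge wI_0\ge I_0/10$. This proves Result 4.

The same conclusion holds for any threshold correction that keeps $(u,v)$ in the triangle. The full potential is bounded below wherever $\lambda_H\ge0$ and $y^2p\ge-2\sqrt{\lambda_Hy^2/10}$.

\section{Conclusions}

We have shown that Planck scale unification by Tera scale colored hypermultiplets with $N=2$ couplings, as proposed in \cite{K}, leads to rapid vacuum decay. This holds for all representations, for any colorless matter and for any portal couplings. Unification forces a flat or nearly flat direction into the potential, and gluon loops make it negative. Without any SUSY boundary condition, the same method constrains the known unified models with many scalars.

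The idea of Tera scale remnants can be kept if they include a Dirac gluino. In the model (\ref{model}), the gauge couplings unify at two loops, the new Yukawa and quartic couplings are confined to bounded ranges, and the colored scalar potential is positive.

Some questions remain open. We have not derived the Higgs mass or the Tera scale masses, and the bound on the portal in Result 4 is an assumption. With several hypermultiplets, we have established the lifting by gauginos only near $M$. Result 2 does not cover the variant in \cite{K} that discards half of the scalars, for which the unification conditions must be redone. Finally, a realistic model needs small couplings through which the new colored particles can decay.

If a colored hypermultiplet is found at a future collider, a search for a Dirac gluino would be a natural test of its $N=2$ origin.

\end{document}
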